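\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Leb}{Leb}
\newcommand{\uR}{\underline{R}}
\newcommand{\oR}{\overline{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title[The critical speed of decay of correlations]{Hitting times, recurrence, shrinking targets and the critical speed of decay of correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galatolo, Rousseau and Saussol found a polynomially mixing system whose hitting time exponent exceeds the dimension, with no monotone shrinking target property and with trivial return time statistics. We determine how fast such a system can mix: in dimension $D$, for Lipschitz observables, the critical exponent is $1+2/D$.

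We prove that decay $O(n^{-p})$ bounds the hitting time exponent of almost every target by $\max(D,(D+2)/p)$, and that this bound is attained. For Ahlfors regular measures, a monotone speed $\Phi$ forces the shrinking target property at almost every point if and only if $\sum\Phi(n)^{D/(D+2)}<\infty$.

We also compute the exact decay and hitting time exponents of the toral extensions studied by those authors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{A short overview of mixing speed and hitting times}

Let $T$ be a Borel map of a separable metric space $X$, preserving a probability measure $\nu$. Put $\tau_B(x)=\inf\{n\ge1:T^nx\in B\}$ and $\tau_r(x,y)=\tau_{B(y,r)}(x)$, where balls are open. The hitting time exponents are
\[
\oR(x,y)=\limsup_{r\to0}\frac{\log\tau_r(x,y)}{-\log r},\qquad
\uR(x,y)=\liminf_{r\to0}\frac{\log\tau_r(x,y)}{-\log r}.
\]
For $x=y$ they are called recurrence rates. We write $R(x,y)$ when the two agree. The \emph{logarithm law} says that $R(x,y)$ is the local dimension $d_\nu(y)$. The following is known about the amount of mixing, for Lipschitz observables, that such laws require.

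\begin{itemize}
\item Superpolynomial decay of correlations gives the logarithm law \cite{Ga2} and its analogue for recurrence \cite{Sa,RS}.

\item For a positive continuous density on a $D$-dimensional manifold, decay $O(n^{-p})$ gives $\oR(x,y)\le D+(2D+2)/p$ for every $y$ and almost every $x$ \cite{GP}. This exceeds $D$ for every $p$.

\item For smooth maps in $\mathbb R^d$ with entropy $h>0$ and top Lyapunov exponent $\lambda^+$, Saussol \cite{Sa} observes that $p>1+(d+2)\lambda^+/h$ suffices for the recurrence rate.

\item The Borel--Cantelli lemmas of \cite{HNPV,HNT,Lu} assume, besides mixing, a lower bound on the size of the targets or an estimate on short returns.
\end{itemize}

In the other direction, the mixing system of Fayad \cite{Fa} has neither the monotone shrinking target property nor the logarithm law, and its speed is subpolynomial \cite{GP}. Galatolo, Rousseau and Saussol \cite[Section 6]{GRS} reached polynomial speed with a three-dimensional skew product. It has $\uR(x,y)\ge4$, no monotone shrinking target property, trivial return time statistics, and superpolynomial decay for $C^\infty$ observables. They place its decay exponent for Lipschitz observables between $1/16$ and $8/13$. Anomalous recurrence was later found \cite{PS} for $T,T^{-1}$ transformations, whose correlations are of order $n^{-1/2}$ \cite{DDKN}. We know of no earlier example with summable correlations in which these laws fail at almost every point.

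\subsection{Outline of the results}

We locate the boundary between the positive results and the counterexamples. For Lipschitz observables and a measure of dimension $D>0$ we prove the following.

\begin{itemize}
\item Decay $O(n^{-p})$ implies, for almost every $(x,y)$,
\[
\oR(x,y)\le\max\Big(D,\frac{D+2}{p}\Big).
\]
So the logarithm law holds if $p\ge1+2/D$. The recurrence rate is $D$ if $p>1+2/D$. Nothing is assumed about the regularity of $T$, its entropy or its short returns (Theorem~\ref{thm:upper}).

\item The bound is attained for all $D$ and all $p<1+2/D$, by systems with all the anomalies of the example of \cite{GRS} and with superpolynomial decay for $C^\infty$ observables (Theorem~\ref{thm:example}). For Lebesgue measure in dimension three this gives every exponent below $5/3$. The same systems are optimal for $C^a$ observables, for all $a$.

\item For Ahlfors regular measures there is an exact criterion. If the series $\sum\Phi(n)^{D/(D+2)}$ converges, decay with speed $\Phi$ gives, at almost every point, the monotone shrinking target property, nontrivial statistics and recurrence rate $D$. If $\Phi$ is monotone and the series diverges, all three can fail (Theorems~\ref{thm:conv} and~\ref{thm:div}).

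\item The bound on $\oR$ cannot be lowered even for piecewise affine, conformal, uniformly expanding maps with finitely many branches (Theorem~\ref{thm:exp}).

\item For the skew products of \cite{GRS}, the estimates given there for the decay and hitting time exponents can be replaced by equalities (Theorem~\ref{thm:skew}). Their example has decay exponent exactly $1/16$, and no counterexample to the logarithm law in their class reaches $1/D$.
\end{itemize}

The restriction to almost every target is necessary. Intermittent maps mix at arbitrarily high polynomial speed \cite{Yo}, yet the neutral fixed point is an exceptional target \cite{Ki}.

One case remains open. Our optimal examples are nonsmooth when they preserve Lebesgue measure, and the piecewise affine ones carry fractal measures. We do not decide whether the threshold is lower for maps that are both (piecewise) smooth and volume preserving.

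The positive results come from testing the decay of correlations on sums of many bump functions with random signs. The examples borrow from numerical integration, where $n^{-1-2/D}$ is the variance of stratified sampling \cite{Ha}. The tree of random bits and its Haar expansion are modelled on Owen's scrambling \cite{Ow}, and the use of several digits to exploit smoothness follows Dick \cite{Di}. Stationary processes with long waiting times go back to Shields \cite{Sh}. Two elementary lemmas are proved in the appendix.

\section{Background}

\subsection{General inequalities}

The letters $C,c$ denote positive constants that may change from line to line. The local dimension is $d_\nu(y)=\lim_{r\to0}\log\nu(B(y,r))/\log r$, when the limit exists. The measure is \emph{Ahlfors $D$-regular} if $cr^D\le\nu(B(y,r))\le Cr^D$ for all $y\in X$ and $r\le1$. By monotonicity, all exponents can be computed along a geometric sequence of radii.

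In any system, if $d_\nu(y)$ exists then \cite{Ga1}
\begin{equation}\label{eq:lower}
\uR(x,y)\ge d_\nu(y)\quad\text{for a.e. }x.
\end{equation}
Splitting according to the last visit to $B$ up to time $N$ gives the classical identity
\begin{equation}\label{eq:kac}
\nu(\tau_B\le N)=\sum_{n=1}^N\nu(B\cap\{\tau_B\ge n\}).
\end{equation}
We also use the Kochen--Stone inequality \cite{KS}: if $\sum\PP(A_n)=\infty$, then
\begin{equation}\label{eq:ks}
\PP(\limsup A_n)\ge\limsup_{N\to\infty}\frac{\big(\sum_{n\le N}\PP(A_n)\big)^2}{\sum_{m,n\le N}\PP(A_m\cap A_n)}.
\end{equation}

\subsection{Decay of correlations}

Let $\|f\|_1=\sup|f|+\mathrm{Lip}(f)$. If $X\subset\mathbb R^d$ has the Euclidean distance and $a\ge2$ is an integer, let $\|f\|_a$ be the $C^a$ norm of a function on $\mathbb R^d$. Put
\[
\Cor_n(f,g)=\int f\cdot g\circ T^n\,d\nu-\int f\,d\nu\int g\,d\nu .
\]

\begin{definition}
Let $a,b\ge1$ be integers. The system has \emph{decay of type $(a,b)$ with speed $\Phi$} if $|\Cor_n(f,g)|\le C\|f\|_a\|g\|_b\Phi(n)$ for all $f,g$ and $n\ge1$. We always write $s=a+b$.
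\end{definition}

Type $(1,1)$ is called \emph{Lipschitz decay}. It makes sense on any metric space.

\subsection{Statistics of hitting time and shrinking targets}

Suppose $0<d_\nu(y)<\infty$ and write $B=B(y,r)$. The statistics are \emph{trivial at $y$} if, for all $t>0$,
\[
\nu\big(\tau_B\le t/\nu(B)\big)\to0\quad\text{as }r\to0.
\]
The terms in \eqref{eq:kac} are nonincreasing. Hence this is equivalent to the triviality of return time statistics, that is, to $\nu(\tau_B\ge t/\nu(B)\mid B)\to0$ for all $t>0$.

The \emph{monotone shrinking target property} holds at $y$ if $\nu(\limsup T^{-n}B_n)=1$ for every nonincreasing sequence of balls $B_n$ centered at $y$ with $\sum\nu(B_n)=\infty$. The next lemma is standard (compare \cite{Fa,Ga3}).

\begin{lemma}\label{lem:triv}
If $\uR(x,y)>d_\nu(y)$ for a.e.\ $x$, the statistics are trivial at $y$. If they are trivial at $y$, the monotone shrinking target property fails at $y$.
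\end{lemma}

\begin{proof}
In the first case $\nu(B)\tau_B\to\infty$ almost everywhere. For the second claim, choose decreasing balls $B_k$ centered at $y$ such that $n_k=\lfloor1/\nu(B_k)\rfloor\ge2n_{k-1}$ and $\nu(\tau_{B_k}\le n_k)\le2^{-k}$. Use $B_k$ as the target at the times in $(n_{k-1},n_k]$. The measures have infinite sum, but almost every orbit hits only finitely many targets.
\end{proof}

\section{Polynomial mixing and its consequences}

\begin{theorem}\label{thm:upper}
Suppose the system has decay of type $(a,b)$ with speed $n^{-p}$, $p>0$. For almost every $y$ at which $D=d_\nu(y)$ exists and lies in $(0,\infty)$, we have
\[
D\le\uR(x,y)\le\oR(x,y)\le\max\Big(D,\frac{D+s}{p}\Big)\quad\text{for a.e. }x,
\]
and, if $p>1+s/D$, also $R(y,y)=D$.
\end{theorem}

The proof rests on two lemmas, valid for any speed $\Phi$.

\subsection{Averaging over the center of the target}

Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\phi_{y,r}=\chi(\dist(\cdot,y)/r)$. The next lemma gains the factor $V$ over the pointwise estimate.

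\begin{lemma}\label{lem:signs}
Let $0<r'\le r\le8$, and let $K$ be a Borel set on which $\nu(B(y,6r))\le V$. Then
\[
\int_K|\Cor_n(\phi_{y,r},\phi_{y,r'})|\,d\nu(y)\le CV\,r^{-a}(r')^{-b}\,\Phi(n).
\]
\end{lemma}

\begin{proof}
Write $\kappa(y)=\Cor_n(\phi_{y,r},\phi_{y,r'})$. Let $y_1,\dots,y_k$ be at mutual distance at least $6r$. With independent fair signs $\varepsilon_i$, put
\[
f=\sum_i\varepsilon_i\phi_{y_i,r},\qquad g=\sum_i\varepsilon_i\operatorname{sgn}(\kappa(y_i))\phi_{y_i,r'}.
\]
In each sum the supports are at least $2r$ apart. So $\|f\|_a\le Cr^{-a}$ and $\|g\|_b\le C(r')^{-b}$, independently of $k$. Averaging $\Cor_n(f,g)$ over the signs removes the cross terms and gives
\begin{equation}\label{eq:sep}
\sum_i|\kappa(y_i)|\le Cr^{-a}(r')^{-b}\Phi(n).
\end{equation}

Now choose successively $y_i\in K_i:=K\setminus\bigcup_{j<i}B(y_j,6r)$ with $|\kappa(y_i)|\ge\frac12\sup_{K_i}|\kappa|$, stopping if $K_i$ is empty. By \eqref{eq:sep}, $\kappa$ vanishes on $\bigcap_iK_i$. The integral of $|\kappa|$ over $K_i\setminus K_{i+1}$ is at most $2V|\kappa(y_i)|$. Sum over $i$ and use \eqref{eq:sep} again.
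\end{proof}

Let $E_n(r)=\{x:\dist(x,T^nx)<r\}$.

\begin{lemma}\label{lem:short}
Let $r\le4$ and $0<v\le V$. Let $A$ be the set of $x\in E_n(r)$ with $\nu(B(x,r))\ge v$ and $\nu(B(x,13r))\le V$. Then
\[
\nu(A)\le\frac Vv\big(V+Cr^{-s}\Phi(n)\big).
\]
\end{lemma}

\begin{proof}
Let $K=\{y:\nu(B(y,12r))\le V\}$. For $x\in A$ we have $B(x,r)\subset K$, so Fubini's theorem gives
\[
v\,\nu(A)\le\int_K\nu(A\cap B(y,r))\,d\nu(y).
\]
If $x\in A\cap B(y,r)$, then $x$ and $T^nx$ lie in $B(y,2r)$. Hence the integrand is at most $V^2+|\Cor_n(\phi_{y,2r},\phi_{y,2r})|$. Apply Lemma~\ref{lem:signs}.
\end{proof}

\subsection{Hitting time and quantitative recurrence}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The first inequality is \eqref{eq:lower}. For rationals $\delta,\epsilon$ with $0<4\epsilon<\delta$ and an integer $A\ge1$, let
\[
G=\{y:A^{-1}r^{\delta+\epsilon}\le\nu(B(y,r))\le Ar^{\delta-\epsilon}\text{ for all }r\le1\}.
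\]
If $|d_\nu(y)-\delta|<\epsilon$, then $y\in G$ for large $A$. Put $R_0=\max(\delta,(\delta+s)/p)$ and $\beta=\delta-4\epsilon$. There are countably many sets $G$, so it suffices to show that almost every $y\in G$ satisfies:
\begin{itemize}
\item[(i)] $\oR(x,y)\le R_0(1+7\epsilon/\delta)$ for a.e.\ $x$;
\item[(ii)] $\uR(y,y)\ge\beta$, provided $p>1+(s+3\epsilon)/\beta$;
\item[(iii)] $\oR(y,y)\le\delta+2\epsilon$.
\end{itemize}
Let $G^t$ be the open $t$-neighborhood of $G$. For $\rho\le4$, Lemma~\ref{lem:short} with $v=c\rho^{\delta+\epsilon}$ and $V=C\rho^{\delta-\epsilon}$ gives
\begin{equation}\label{eq:En}
\nu(E_n(\rho)\cap G^{\rho/2})\le C\rho^{-3\epsilon}(\rho^\delta+\rho^{-s}n^{-p}).
\end{equation}

(i) Fix $r\le1/2$ and let $\kappa_n(y)$ be the positive part of $\Cor_n(\phi_{y,r},\phi_{y,r})$. We claim that
\begin{equation}\label{eq:kappa}
\int_G\kappa_n\,d\nu\le Cr^{\delta-4\epsilon}n^{-\delta/R_0}\qquad(n\ge1).
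\end{equation}
Note that $n^{-p}\le n^{-(\delta+s)/R_0}$. If $n^{-1/R_0}\le r$, the claim follows from Lemma~\ref{lem:signs}. Otherwise let $\rho=4n^{-1/R_0}>4r$. Then $\kappa_n(y)\le\nu(B(y,2r)\cap E_n(\rho))$, so
\[
\int_G\kappa_n\,d\nu\le\int_{E_n(\rho)}\nu(G\cap B(x,2r))\,d\nu(x)\le Cr^{\delta-\epsilon}\,\nu(E_n(\rho)\cap G^{2r}),
\]
and the claim follows from \eqref{eq:En}. Also $\kappa_0\le Cr^{\delta-\epsilon}$ on $G$.

The sum $\sum_{n=1}^N\phi_{y,r}\circ T^n$ vanishes where $\tau_{2r}(\cdot,y)>N$. For $y\in G$ its mean is at least $cNr^{\delta+\epsilon}$, and its variance is at most $2N\sum_{n=0}^{N-1}\kappa_n(y)$. Since $\delta/R_0\le1$, Chebyshev's inequality and \eqref{eq:kappa} give, for $N\ge2$,
\[
\int_G\nu(\tau_{2r}(\cdot,y)>N)\,d\nu(y)\le Cr^{-\delta-6\epsilon}N^{-\delta/R_0}\log N.
\]
For $N=\lceil r^{-R_0(1+7\epsilon/\delta)}\rceil$ this is $O(r^\epsilon|\log r|)$. The Borel--Cantelli lemma along $r=2^{-j}$ proves (i).

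(ii) By \eqref{eq:En}, $\sum_n\nu(E_n(n^{-1/\beta})\cap G)<\infty$. So almost every $y\in G$ satisfies $\dist(y,T^ny)\ge n^{-1/\beta}$ for all large $n$. Such a point is not periodic. Hence $\tau_r(y,y)\to\infty$, and then $\tau_r(y,y)>r^{-\beta}$ for small $r$.

(iii) This is the argument of \cite{BS}, and it uses no mixing. A maximal $r/2$-separated subset of $G$ gives a cover of $G$ by at most $Cr^{-\delta-\epsilon}$ balls $B$ of radius $r/2$. By \eqref{eq:kac}, $\nu(B\cap\{\tau_B\ge N\})\le1/N$. So the set of $y\in G$ with $\tau_r(y,y)\ge r^{-\delta-2\epsilon}$ has measure $O(r^\epsilon)$. Apply Borel--Cantelli once more.
\end{proof}

\subsection{Monotone shrinking targets}

\begin{theorem}\label{thm:conv}
Let $\nu$ be Ahlfors $D$-regular, $D>0$. Suppose the system has decay of type $(a,b)$ with speed $\Phi$, where $0<\Phi\le1$ and
\[
\sum_n\Phi(n)^{D/(D+s)}<\infty .
\]
Then at almost every $y$ the monotone shrinking target property holds, $R(y,y)=D$, and
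\[
\liminf_{r\to0}\nu\big(\tau_r(\cdot,y)\le1/\nu(B(y,r))\big)>0.
\]
\end{theorem}

In particular, the statistics are not trivial along any sequence of radii.

\begin{proof}
Let $\rho_n=\Phi(n)^{1/(D+s)}$, so that $\sum\rho_n^D<\infty$. Lemma~\ref{lem:short}, applied with radius $\max(\rho,\rho_n)$, gives $\nu(E_n(\rho))\le C(\rho^D+\rho_n^D)$ for $\rho\le4$. Thus $\sum\nu(E_n(n^{-1/\beta}))<\infty$ for $0<\beta<D$, and $R(y,y)=D$ follows as in (ii) and (iii) above.

As in Collet \cite{Co}, we control short returns by a maximal function. The function $h=\sum_n1_{E_n(2\rho_n)}$ is integrable. By the Hardy--Littlewood inequality,
\[
h^*(y)=\sup_{r\le1}r^{-D}\int_{B(y,r)}h\,d\nu
\]
is finite almost everywhere. Let $\mathcal D=\{2^{-j}:j\ge0\}$ and
\[
w_n(y)=\sum_{r,r'\in\mathcal D,\ \rho_n\le r'\le r}r^{-D}|\Cor_n(\phi_{y,r},\phi_{y,r'})|.
\]
By Lemma~\ref{lem:signs}, $\int w_n\,d\nu\le C\rho_n^{-s}\Phi(n)=C\rho_n^D$. So $h^*(y)+\sum_nw_n(y)<\infty$ for almost every $y$. Fix such a $y$.

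For $r'\le r$ in $\mathcal D$ and $n\ge1$ we have
\begin{multline*}
\nu(B(y,r)\cap T^{-n}B(y,r'))\\
\le Cr^D\big((r')^D+\rho_n^D+w_n(y)\big)+\nu(B(y,r)\cap E_n(2\rho_n)).
\end{multline*}
Indeed, if $r<\rho_n$ the last term suffices. Otherwise enlarge $r'$ to the least element of $\mathcal D$ that is at least $\max(r',\rho_n)$, and bound the two indicators by bump functions.

Let $B_n=B(y,r_n)$ with $r_n\in\mathcal D$ nonincreasing, and put $\Sigma_N=\sum_{n\le N}\nu(B_n)$. Summing the last inequality gives
\begin{equation}\label{eq:second}
\sum_{m,n\le N}\nu(T^{-m}B_m\cap T^{-n}B_n)\le C\Sigma_N^2+C(y)\Sigma_N,
\end{equation}
with constants independent of the radii. If $\Sigma_N\to\infty$, then $L=\limsup T^{-n}B_n$ has positive measure by \eqref{eq:ks}. The balls decrease, so $L\subset T^{-1}L$. The system is mixing, because the observables are dense in $L^2$. Hence $\nu(L)=1$.

For constant radii and $N$ comparable to $1/\nu(B_1)$, the Cauchy--Schwarz inequality and \eqref{eq:second} give $\nu(\tau_{B_1}\le N)\ge c(y)$. Both conclusions extend to arbitrary radii by rounding down to $\mathcal D$, which changes measures by a bounded factor.
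\end{proof}

\section{Systems with $\uR(x,y)>D$ and optimal decay of correlations}

Let $D>0$ and let $d\ge D$ be an integer. Put $\theta=2^{-d/D}$ and $v_{qd+i}=(1-\theta)\theta^qe_i\in\mathbb R^d$ for $q\ge0$ and $1\le i\le d$, where $(e_i)$ is the standard basis. Define $\pi(x)=\sum_ix_iv_i$ on $\{0,1\}^{\mathbb N}$. Let $X_D$ be the image of $\pi$, and $\nu_D$ the image of the uniform Bernoulli measure.

If $d=D$, this is the unit cube with Lebesgue measure. If $d>D$, it is a self-similar Cantor set. In both cases $\nu_D$ is Ahlfors $D$-regular. The image of a cylinder of length $j$ has diameter at most $C2^{-j/D}$, and a ball of radius $2^{-j/D}$ meets at most $C$ such images.

\begin{theorem}\label{thm:example}
For every $R_0>D$ there is an invertible measure preserving map of $(X_D,\nu_D)$ such that:
\begin{itemize}
\item for all $a,b\ge1$ it has decay of type $(a,b)$ with speed $n^{-(D+a+b)/R_0}$, and with no larger exponent; in particular the decay is superpolynomial for $C^\infty$ observables;
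\item $\uR(x,y)\ge R_0$ for every $y$ and a.e.\ $x$, and $R(x,y)=R_0$ for a.e.\ $(x,y)$;
\item at every point the statistics are trivial and the monotone shrinking target property fails.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:div}
Let $\Phi>0$ be nonincreasing with $\sum_n\Phi(n)^{D/(D+2)}=\infty$. There is an invertible measure preserving map of $(X_D,\nu_D)$ that has Lipschitz decay with speed $\Phi$ and the following properties. At every point the statistics are trivial and the monotone shrinking target property fails. Moreover $R(x,x)=0$ almost everywhere.
\end{theorem}

For $d>D$ these maps are homeomorphisms. Note that the critical speed $n^{-1-2/D}$ forces the logarithm law, by Theorem~\ref{thm:upper}, but none of the conclusions of Theorem~\ref{thm:conv}.

\subsection{The class of systems}\label{sec:class}

Each digit of the moving point will be a random function of the preceding digits, and this function is redrawn only rarely. The redrawing is governed by clocks.

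Let $U_\ell(t)$, for $\ell\ge0$ and $t\in\mathbb Z$, be independent and uniform in $\{1,\dots,8^\ell\}$. We view $U_\ell(t)$ as a string of $3\ell$ fair bits. The \emph{clock} $t_\ell(n)$ is the first $t\in[n,n+2^\ell)$ at which $U_\ell$ attains its maximum over this interval.

\begin{lemma}\label{lem:clock}
The function $t_\ell$ is nondecreasing, and $\PP(t_\ell(n)\ne t_\ell(0))\le4n2^{-\ell}$ for $n\ge1$.
\end{lemma}

See the appendix for the proof. Take further independent fair bits $\xi(w,t)$, indexed by finite binary words $w$ and $t\in\mathbb Z$. We call $|w|+1$ the \emph{level} of $\xi(w,t)$. Let $(\Omega,\PP)$ be the product space of all the $U$ and $\xi$, and let $\sigma$ be the shift in $t$.

The construction has three parameters:
\begin{itemize}
\item a partition of $\mathbb N=\{1,2,\dots\}$ into finite intervals, called \emph{blocks};
\item an unbounded sequence of \emph{lifetimes} $N_j=2^{\ell_j}$, with $N_j=1$ unless $j$ is the first element of a block;
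\item an increasing sequence of integers $c_k\ge k^2$, chosen last.
\end{itemize}

Define $Y(n)\in\{0,1\}^{\mathbb N}$ recursively by
\[
Y_j(n)=\xi\big(Y_{<j}(n),\,t_{\ell_j}(n)\big),\qquad Y_{<j}=Y_1\dots Y_{j-1}.
\]
We call the argument of $\xi$ the \emph{address} of $Y_j(n)$. With $Y=Y(0)$ we have $Y(n)=Y\circ\sigma^n$. Let $\mathcal G_j$ be the shift invariant $\sigma$-algebra generated by all $U$ and all $\xi$ of level at most $j$. Given $\mathcal G_{j-1}$, the addresses of the $Y_j(n)$ are known, and distinct addresses hold independent fair bits.

To obtain a map, we store the rest of $\omega\in\Omega$ in a sparse set of digits. Let $H:\Omega\to\Omega$ exchange, for each $j$, the bit at the address of $Y_j$ with the bit at $(0^{j-1},0)$. The exchange at level $j$ depends only on $Y_{<j}$ and on finitely many $U$. Arguing level by level, $H$ is a homeomorphism that preserves $\PP$.

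The bits of $H\omega$ at the places $(0^{j-1},0)$ are the $Y_j$. Enumerate all its other bits as $Z_1,Z_2,\dots$. Then $(Y,Z)$ is a homeomorphism from $\Omega$ onto $(\{0,1\}^{\mathbb N})^2$, and its coordinates are independent fair bits.

If $j$ is the first element of a block $I$, put $Y'_j=\sum_{i\in I}Y_i\bmod2$. Otherwise put $Y'_j=Y_j$. This change of variables is an involution that preserves the uniform measure. Form a sequence $x$ by placing $Z_k$ at position $c_k$, and $Y'_1,Y'_2,\dots$ in order at the remaining positions. Put
\[
\Pi(\omega)=\pi(x),\qquad T=\Pi\circ\sigma\circ\Pi^{-1}.
\]
The map $\Pi$ is a measure isomorphism onto $(X_D,\nu_D)$, and a homeomorphism if $d>D$.

\subsection{Upper bound on decay of correlations}

Let $J(n)=\min\{j:N_j>n\}$.

\begin{proposition}\label{pro:decay}
Let $\Psi>0$ be nonincreasing. Suppose each $c_k$ is large enough, in terms of $k$, $\Psi$ and the lifetimes. If all but finitely many blocks have length at least $\max(a,b)$, then $T$ has decay of type $(a,b)$ with speed
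\[
2^{-J(n)(1+s/D)}+\Psi(n).
\]
\end{proposition}

\begin{proof}
Choose $j_k$ such that $Z_1,\dots,Z_k$ are $\mathcal G_{j_k}$-measurable. The vector
\[
W_k=(Z_1,\dots,Z_k,Y_1,\dots,Y_{j_k})
\]
depends on finitely many coordinates of $\Omega$. So there are integers $n_1<n_2<\cdots$ such that $W_k$ and $W_k\circ\sigma^n$ are independent for $n\ge n_k$. We require $2^{-c_k/D}\le\Psi(n_k)$.

Let $\|f\|_a,\|g\|_b\le1$ and $n_k\le n<n_{k+1}$. Let $F,G$ be obtained from $f\circ\Pi$ and $g\circ\Pi$ by replacing the digits $Z_i$, $i>k$, with $0$. This changes them by at most $C2^{-c_{k+1}/D}\le C\Psi(n)$. It remains to estimate the covariance of $F$ and $G\circ\sigma^n$.

Expand $F$ in martingale differences:
\[
F=F_0+\sum_{j>j_k}F_j\,(-1)^{Y_j},\qquad
F_j=\EE\big(F(-1)^{Y_j}\mid W_k,Y_{<j}\big),
\]
where $F_0=\EE(F\mid W_k)$. Do the same for $G$. The terms $F_0$ and $G_0\circ\sigma^n$ are independent and $\mathcal G_{j_k}$-measurable. A term of index $j>j_k$, shifted or not, is $\mathcal G_j$-measurable and has mean zero given $\mathcal G_{j-1}$. So the covariance equals
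\[
\sum_{j>j_k}\EE\big(F_j\cdot G_j\circ\sigma^n\,;\ Y_j(0)\text{ and }Y_j(n)\text{ have the same address}\big).
\]
Equal addresses require $N_j>n$. This forces $j\ge J=J(n)$, and therefore $Y_{<J}(0)=Y_{<J}(n)$. The last event has probability $2^{1-J}$, because the clocks of all levels below $J$ differ at times $0$ and $n$. Hence the covariance is bounded in modulus by
\begin{equation}\label{eq:cov}
2^{1-J}\sum_{j>j_k,\ N_j>n}\sup|F_j|\,\sup|G_j|.
\end{equation}

Each $j$ in this sum is the first element of a block $I$. Given $W_k$ and $Y_{<j}$, the digits $Y'_i$ are fixed for $i<j$ and are independent fair bits for $i\ge j$. Moreover $(-1)^{Y_j}=\prod_{i\in I}(-1)^{Y'_i}$. If $|I|\ge a$, average first over $a$ of the digits of $I$. The result is $\pm2^{-a}$ times an $a$-fold finite difference of $f$, along vectors $v_i$ with $i\ge j$. Hence $|F_j|\le C2^{-aj/D}$. The finitely many shorter blocks only affect $C$. Likewise $|G_j|\le C2^{-bj/D}$, so \eqref{eq:cov} is at most $C2^{-J(1+s/D)}$.
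\end{proof}

\subsection{Hitting time}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $\lambda=R_0/D$. Take the blocks $[q^2,(q+1)^2)$, with $\ell_{q^2}=\lfloor\lambda q^2\rfloor$, and $\Psi(n)=e^{-n}$. Then $2^{\lambda J(n)}>n$. So Proposition~\ref{pro:decay} gives the speed $n^{-(D+s)/R_0}$ for all $a,b$.

Fix $0<\epsilon<1/2$, a large $j$, and $N=\lfloor2^{\lambda(1-2\epsilon)j}\rfloor$. A cylinder of length $j$ in the digits of $x$ prescribes a word $w=Y_1\dots Y_{j'}$ with $j'=j-O(\sqrt j)$. Let $\mathcal S$ be the set of squares in $[(1-\epsilon)j,j']$. It has at least $\epsilon\sqrt j/3$ elements.

By Lemma~\ref{lem:clock}, outside an event of probability $Cj2^{-\lambda\epsilon j}$, all the clocks $t_{\ell_i}$ with $i\in\mathcal S$ are constant on $[0,N]$. If they are constant and $Y(n)$ begins with $w$ for some $1\le n\le N$, then
\[
\xi(w_{<i},t_{\ell_i}(0))=w_i\quad\text{for all }i\in\mathcal S.
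\]
This event does not involve $n$ and has probability $2^{-|\mathcal S|}$. Therefore, for every $y$ and for $r=2^{-j/D}$,
\[
\nu_D\big(\tau_r(\cdot,y)\le r^{-R_0(1-2\epsilon)}\big)\le Cj2^{-\lambda\epsilon j}+C2^{-\epsilon\sqrt j/3}.
\]
The right side is summable in $j$, so $\uR(x,y)\ge R_0$ for a.e.\ $x$.

Theorem~\ref{thm:upper} now gives $R(x,y)=R_0$ for a.e.\ $(x,y)$, and it excludes any larger decay exponent. The last item follows from Lemma~\ref{lem:triv}.
\end{proof}

\subsection{Trivial statistics when the series diverges}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
Let $\psi(n)=\min(\Phi(n)^{D/(D+2)},1/n)$. By monotonicity we still have $\sum\psi(n)=\infty$. Take blocks of length one, so that $Y'=Y$. Let $N_j$ be the largest power of two with $\psi(N_j)\ge2^{-j}$, or $1$ if there is none. The $N_j$ are nondecreasing, and
\[
u(n):=2^{1-J(n)}=2^{-\#\{j:N_j\le n\}}\quad\text{satisfies}\quad\psi(2n)\le u(n)\le2\psi(n).
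\]
Proposition~\ref{pro:decay} with $\Psi=\Phi$ gives Lipschitz decay with speed $\Phi$. Also $\Sigma_N=\sum_{n\le N}u(n)\to\infty$.

\emph{Exact returns.} We claim that almost surely $A_n=\{Y(n)=Y(0)\}$ occurs for infinitely many $n\ge1$. Let $\Gamma$ be any cylinder of $\Omega$, and let $\kappa(m,n)$ be the number of levels $j$ with $t_{\ell_j}(m)\ne t_{\ell_j}(n)$. Take $0<m<n$ beyond all the times occurring in $\Gamma$. Given $\Gamma$ and all the $U$, the events $A_n$ and $A_m\cap A_n$ have probabilities
\[
2^{-\kappa(0,n)}\quad\text{and}\quad2^{-\kappa(0,m)-\kappa(m,n)}.
\]
To see this, proceed level by level. The clocks are monotone, so each change of a clock brings in a new fair bit, and that bit is not constrained by $\Gamma$.

We always have $2^{-\kappa(m,n)}\le u(n-m)$. By Lemma~\ref{lem:clock}, with probability at least $1/2$ all the clocks with $2^\ell>16n$ are constant on $[0,n]$. For large $n$ this event is independent of $\Gamma$, and on it $2^{-\kappa(0,n)}\ge u(16n)$. Thus, for large $m<n$,
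\[
\tfrac12u(16n)\le\PP(A_n\mid\Gamma)\le u(n),\qquad\PP(A_m\cap A_n\mid\Gamma)\le u(m)u(n-m).
\]
Since $\sum_{n\le N}u(16n)\ge\Sigma_N/16-1$, inequality \eqref{eq:ks} gives $\PP(\limsup A_n\mid\Gamma)\ge2^{-11}$. This holds for every cylinder, so the claim follows by martingale convergence.

Let $\varrho$ be the first $n\ge1$ with $Y(n)=Y(0)$. It is finite almost surely, so $\eta(N)=\frac1N\sum_{n=1}^N\PP(\varrho\ge n)$ decreases to $0$. Neither $\varrho$ nor $\eta$ depends on the $c_k$.

\emph{Statistics.} For $z\in\{0,1\}^{\mathbb N}$, replace each $\xi(w,t)$ of level $j$ by $\xi(w+z_{<j},t)+z_j$, with sums modulo $2$. This preserves $\PP$ and turns every $Y(n)$ into $Y(n)+z$. Hence $Y$ is independent of $\varrho$. By \eqref{eq:kac}, the probability that one of $Y(1),\dots,Y(N)$ begins with a given word $w$ is at most $2^{-|w|}N\eta(N)$.

We require $2^k\eta(c_k)\le1/k$. If $c_k\le j<c_{k+1}$, a cylinder of length $j$ prescribes $j-k$ digits of $Y$. Let $B$ be a ball with radius between $2^{-(j+1)/D}$ and $2^{-j/D}$, and let $N=\lfloor t/\nu_D(B)\rfloor$. For fixed $t$ and large $j$ we have $c_k\le N\le Ct2^j$. So
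\[
\nu_D(\tau_B\le N)\le C2^{k-j}N\eta(N)\le Ct/k\longrightarrow0.
\]
The statistics are trivial at every point, and Lemma~\ref{lem:triv} applies.

\emph{Recurrence.} The map $\omega\mapsto\sigma^{\varrho(\omega)}\omega$ leaves $Y$ unchanged. It is injective, by the minimality of $\varrho$, and is piecewise a power of $\sigma$. So it preserves $\PP$. By Poincar\'e's theorem for this map, almost surely there is a first time $\varrho_k\ge1$ at which $Y$ and $Z_1,\dots,Z_k$ all return to their initial values.

We finally require $\PP(\varrho_k>c_k)\le2^{-k}$. Then almost surely, for all large $j$, the first $j$ digits of $x$ recur by time $j$. Hence $\tau_r(x,x)=O(|\log r|)$ and $R(x,x)=0$.
\end{proof}

\section{Expanding maps with long hitting times}

The preceding maps are irregular. We now show that regularity of the map does not improve the hitting time bound. By a \emph{linear repeller} we mean the maximal invariant set of a map that sends finitely many disjoint closed subcubes of $[0,1]^d$, all of the same side $\theta$, homothetically onto $[0,1]^d$.

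\begin{theorem}\label{thm:exp}
Let $D,p>0$ and $D<R_0<(D+2)/p$. Some linear repeller carries an invariant measure with $d_\nu=D$ almost everywhere, with Lipschitz decay of speed $n^{-p}$, and with $\uR(x,y)\ge R_0$ for a.e.\ $(x,y)$.

For $D=1$ the same holds for a continuous circle map that preserves Lebesgue measure and is topologically conjugate to a linear expanding map.
\end{theorem}

By Lemma~\ref{lem:triv}, at almost every point these systems have trivial statistics and no monotone shrinking target property.

\subsection{Construction of the measure}

Fix $\lambda$ with $1<R_0/D<\lambda<(1+2/D)/p$, and a large integer $K\ge3$. List, by increasing length, the words $u_1,u_2,\dots$ of the form $0v0$, where $v$ is a nonempty word in $\{1,\dots,K-1\}$. Put $\delta_q=K^{-|u_q|}$.

A \emph{bracket of type $q$} is a word in $\{0,\dots,K-1\}$ that begins and ends with $u_q$ and contains exactly $\lceil\delta_qq^4\rceil$ occurrences of $u_q$. No bracket is a proper prefix or suffix of another: the two would have the same type, and the longer would contain more occurrences.

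Let $(\omega_i)_{i\in\mathbb Z}$ be independent and uniform in $\{0,\dots,K-1\}$. An interval $[i,j]$ is a \emph{link} if $\omega_i\dots\omega_j$ is a bracket. Distinct links have distinct left ends and distinct right ends. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:links}
Let $0<\epsilon<1/2$. Almost surely, for all large $M$, the interval $[1,M]$ contains at least $c_\epsilon M^{1/4}$ links of distinct types and of length at least $(1-\epsilon)M$.
\end{lemma}

Independently of $\omega$, take the clocks of Section~\ref{sec:class} and independent fair bits $\zeta_i$, $\zeta'_i$ and $\xi(w,t)$, where $w$ now runs over brackets. Put $\ell(w)=\lfloor\lambda|w|\log_2K\rfloor$, which is strictly increasing in $|w|$. Define
\[
\eta_j=\zeta_i+\xi(w,t_{\ell(w)}(i))\bmod2\quad\text{if $[i,j]$ is a link with word $w$},
\]
and $\eta_j=\zeta'_j$ if no link ends at $j$.

The process $x_j=(\omega_j,\zeta_j,\eta_j)$ is a factor of an independent one, so it is stationary and ergodic. Let $\nu$ be the law of $(x_j)_{j\ge1}$ on the full shift over $4K$ symbols. Its entropy $h$ satisfies $\log K\le h\le\log4K$.

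\subsection{Decay of correlations and hitting time}

\begin{lemma}\label{lem:windows}
Let $n$ be large, let $M,M'\le L\le n/4$, and define $J$ by $K^{\lambda J}=n/2$. Let $f$ and $g$ be bounded by $1$ and depend on the first $M$ and $M'$ symbols respectively. Then $|\Cor_n(f,g)|\le CL^2K^{-J}$. If $\min(M,M')\le J$, then $|\Cor_n(f,g)|\le CL^2K^{-n/2}$.
\end{lemma}

\begin{proof}
Put $I=[1,M]$, $I'=[n+1,n+M']$ and $V=I\cup I'$. A link with both ends in $V$ is either \emph{inner} (contained in $I$ or in $I'$) or \emph{crossing}. If $\min(M,M')\le J$, we \emph{keep} all inner links. Otherwise we keep the inner links of length at most $J$. Obtain $\tilde x$ from $x|_V$ by replacing $\eta_j$ with a new fair bit, unless $j$ is the right end of a kept link.

The restrictions $\tilde x|_I$ and $\tilde x|_{I'}$ are independent. Indeed, the second uses only variables with time index above $n$. The first uses only time indices up to $L+n/2\le n$, except when $M'\le J<M$. In that case it also uses the clocks and bits of brackets longer than $J$, and these do not enter $\tilde x|_{I'}$.

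Call $\omega$ \emph{bad} if two links with ends in $V$, not both kept, carry the same word. Given the clocks and an $\omega$ that is not bad, $x|_V$ has the law of $\tilde x$. To see this, consider $j\in V$. If no link ends at $j$, or if the link ending at $j$ starts at some $i\notin V$, then $\eta_j$ contains a fair bit, $\zeta'_j$ or $\zeta_i$, that appears nowhere else in $x|_V$. These $\eta_j$ are therefore independent of all the rest. After they are set aside, each remaining link that is not kept uses its own bit $\xi$.

Thus $|\Cor_n(f,g)|\le C\,\PP(\omega\text{ is bad})$. The words of length $l$ at two distinct positions of $\omega$ agree with probability $K^{-l}$, whether or not they overlap. Crossing links are longer than $n/2$, so they can share a word only with each other. This has probability at most $L^2K^{-n/2}$. Inner links that are not kept exist only if $\min(M,M')>J$, and they contribute at most $4L^2K^{-J}$.
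\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Let $\theta=e^{-h/D}\le K^{-1/D}$ and fix an integer $d>D$. For large $K$, the unit cube contains $4K$ disjoint closed cubes of side $\theta$. Carry $\nu$ to the resulting repeller. By the Shannon--McMillan--Breiman theorem, $d_\nu=D$ almost everywhere.

Let $\|f\|_1,\|g\|_1\le1$ and $L=\lfloor\log^2n\rfloor$. Write $f=\sum_{M=0}^Lf_M+O(\theta^L)$, where $f_M$ depends on $M$ symbols and $|f_M|\le C\theta^M$. Do the same for $g$. Lemma~\ref{lem:windows} gives
\[
|\Cor_n(f,g)|\le C\big(\theta^L+L^2K^{-n/2}+L^2K^{-J}\theta^{2J}\big).
\]
This is $O(n^{-p})$, because $K^{-J}\theta^{2J}\le(n/2)^{-(1+2/D)/\lambda}$.

Next fix a target $y$ whose $\omega$-component satisfies Lemma~\ref{lem:links}, and let $N=\lfloor K^{\lambda(1-2\epsilon)M}\rfloor$. Let $\mathcal W$ be the set of words of the links that the lemma provides in $y_1\dots y_M$. By Lemma~\ref{lem:clock}, outside an event of probability $CMK^{-\lambda\epsilon M}$, the clocks $t_{\ell(w)}$ with $w\in\mathcal W$ are constant on $[0,N+M]$.

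Suppose they are constant and $x_{n+1}\dots x_{n+M}=y_1\dots y_M$ for some $1\le n\le N$. Then each bit $\xi(w,t_{\ell(w)}(0))$, $w\in\mathcal W$, takes a value determined by $y$ alone. This has probability at most $2^{-c_\epsilon M^{1/4}}$. Both bounds are summable in $M$. The cylinder $[y_1\dots y_M]$ contains $B(y,c\theta^M)$, so letting $\epsilon\to0$ gives
\[
\uR(x,y)\ge\frac{\lambda\log K}{-\log\theta}\ge\lambda D\,\frac{\log K}{\log4K}\quad\text{for a.e. }x.
\]
This exceeds $R_0$ for large $K$.

Finally let $D=1$, and regard $\nu$ as an invariant measure of $x\mapsto4Kx$ on the circle. Cylinders of length $M$ have measure at most $K^{-M}$. They also have positive measure. Indeed, with positive probability the finitely many relevant $U_\ell$ are constant on a long interval, and then distinct links in $[1,M]$ use distinct bits $\xi$. Hence $x\mapsto\nu([0,x])$ is a homeomorphism of the circle, and it conjugates the map to one that preserves Lebesgue measure.

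Cylinders become $(4K)^M$ intervals of length at most $K^{-M}$, so the correlation estimate holds with $\theta=1/K$. By Borel--Cantelli, for almost every $y$ and all large $M$, the interval of $y$ contains $B(y,M^{-2}(4K)^{-M})$. This gives $\uR(x,y)\ge\lambda\log K/\log4K$ as before.
\end{proof}

\section{Skew products and arithmetical properties: exact exponents}

We return to the class of \cite[Section 3]{GRS}. Let $(\Lambda,F,\mu)$ be a topologically mixing, piecewise expanding Markov map with the equilibrium state of a H\"older potential. Let $\varphi$ be the indicator of a finite union of cylinders. As in \cite{GRS}, assume that $fe^{iu\varphi}=z\,f\circ F$ has no nonzero H\"older solution on the subshift when $0<|u|\le\pi$ and $|z|=1$. The skew product is
\[
S(\omega,t)=(F\omega,\,t+\alpha\varphi(\omega))\quad\text{on }\Lambda\times\mathbb T^d,\qquad\nu=\mu\times\Leb .
\]
The linear Diophantine type $\gamma_l(\alpha)$, assumed finite, is the infimum of the $\gamma$ for which $\dist(k\cdot\alpha,\mathbb Z)\ge c|k|^{-\gamma}$ for all $k\in\mathbb Z^d\setminus\{0\}$. Let $\overline{hit}(\alpha)$ and $\underline{hit}(\alpha)$ be the almost sure hitting time exponents of the rotation by $\alpha$.

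In \cite{GRS} the decay exponent of type $(a,b)$ is shown to be at least $\max(a,b,a+b-d)/(2\gamma_l(\alpha))$. The inequalities ``$\ge$'' in (ii) below are proved in \cite[Section 4.2]{GRS}. Their sharpness is raised there as a question, and settled for $\oR$ when $d=1$ and $\mu$ is Bernoulli.

\begin{theorem}\label{thm:skew}
\textup{(i)} The supremum of the $p$ for which $S$ has decay of type $(a,b)$ with speed $n^{-p}$ equals $(a+b)/(2\gamma_l(\alpha))$.

\textup{(ii)} If $d_\nu(y)$ exists and is finite, then for a.e.\ $x$
\[
\oR(x,y)=\max\big(d_\nu(y),\overline{hit}(\alpha)\big),\qquad
\uR(x,y)=\max\big(d_\nu(y),\underline{hit}(\alpha)\big).
\]
\end{theorem}

\begin{remark}
By the transference theorem of Bugeaud and Laurent \cite{BL}, $\overline{hit}(\alpha)=\gamma_l(\alpha)$. So in this class the logarithm law fails exactly when the Lipschitz exponent $1/\gamma_l(\alpha)$ is below $1/D$, where $D$ is the dimension of $\nu$. The example of \cite{GRS} has $\gamma_l(\alpha)=16$.
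\end{remark}

\begin{proof}
Write $\varphi_n=\sum_{i=0}^{n-1}\varphi\circ F^i$.

(i) Expand $f$ and $g$ in Fourier series in $t$. The correlation is a sum of one term for each frequency $k$. By the transfer operator estimates of \cite[Section 3.2]{GRS}, the term $k=0$ is exponentially small, and the term $k\ne0$ is at most
\[
C\|f\|_1\|g\|_1\exp\big(-cn\dist(k\cdot\alpha,\mathbb Z)^2\big).
\]
Let $\gamma>\gamma_l(\alpha)$ and $H=n^{1/(2\gamma)}$. The terms with $|k|\le H$ have a superpolynomially small sum. The other terms add up to the correlation of the projections of $f$ and $g$ on the frequencies $|k|>H$. By Parseval's identity these projections have $L^2$ norms at most $CH^{-a}\|f\|_a$ and $CH^{-b}\|g\|_b$. Cauchy--Schwarz gives the speed $n^{-s/(2\gamma)}$.

If $0<\gamma<\gamma_l(\alpha)$, infinitely many $k$ satisfy $u:=2\pi\dist(k\cdot\alpha,\mathbb Z)\le|k|^{-\gamma}$. For $g=e^{2\pi ik\cdot t}$,
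\[
|\Cor_n(\bar g,g)|=\Big|\int e^{iu\varphi_n}d\mu\Big|\ge1-\tfrac12u^2\operatorname{Var}(\varphi_n)\ge1-Cn|k|^{-2\gamma}.
\]
At $n=\lfloor c|k|^{2\gamma}\rfloor$ this is at least $1/2$, while $\|\bar g\|_a\|g\|_b\le Cn^{s/(2\gamma)}$. So $p\le s/(2\gamma)$.

(ii) Only the upper bounds are needed. Let $Q(r)$ be the least $Q$ such that $\{k\alpha:0\le k\le Q\}$ is $r$-dense. We first show that the upper and lower limits of $\log Q(r)/|\log r|$ are at most $\overline{hit}(\alpha)$ and $\underline{hit}(\alpha)$.

Let $r=2^{-j}$, and let $A_j$ be the open $r$-neighborhood of $\{k\alpha:1\le k\le r^{-\beta}\}$. If $\beta>\overline{hit}(\alpha)$, then $\Leb(A_j)\ge j^{-2}$ for all large $j$. If $\beta>\underline{hit}(\alpha)$, this holds for infinitely many $j$, by Borel--Cantelli. Macbeath's inequality \cite{Ma} states that $\Leb(A+B)\ge\min(1,\Leb A+\Leb B)$ for nonempty open $A,B\subset\mathbb T^d$. So for these $j$ the sum of $j^2+1$ copies of $A_j$ is the whole torus. Hence $Q((j^2+1)r)\le(j^2+1)r^{-\beta}$, which proves the assertion.

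It now suffices to show that, for each $\epsilon>0$, almost every $x$ and all small $r=2^{-j}$,
\begin{equation}\label{eq:goal}
\tau_{3r}(x,y)\le CN,\qquad N=r^{-\epsilon}\max\big(Q(r),1/\nu(B(y,r))\big).
\end{equation}
Recode the subshift so that $\varphi$ depends on the first symbol. The \emph{weight} of a path is the sum of $\varphi$ over all its symbols except the last. The weights of closed paths have no common divisor $l>1$, since otherwise $e^{2\pi i\varphi/l}$ would be a coboundary. So there is $L_0$ such that any symbol is joined to any symbol by a path of weight exactly $L_0$. Fix such paths.

Write $x=(\omega,t)$ and $y=(\omega',t')$, and fix $t$. Choose $q$ of order $|\log r|$ so that $q$-cylinders have diameter less than $r$. Let $B$ be the union of those that meet $B(\omega',r)$.

By the pigeonhole principle, some ball of radius $r$ contains $k\alpha$ for at least $cNr^d$ values $k\le N$. Adding a suitable $k_0\le Q(r)$ gives at least $cNr^d$ integers $k\le2N$ with $t+k\alpha\in B(t',3r)$. Retain at least $cNr^d/q$ of them, all larger than $2q$ and mutually $2q$ apart.

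For each retained $k$, start a trial at the first time $n$ with $\varphi_n(\omega)=k-L_0$. The trial succeeds if the itinerary then follows one of the fixed paths and is in $B$ at the end of that path. By the Gibbs property, success has probability at least $c\mu(B)$, given the itinerary up to time $n$. A trial uses $q+O(1)$ symbols, so it ends before the next one starts. Hence all trials fail with probability at most
\[
\exp(-c\mu(B)Nr^d/q)\le\exp(-cr^{-\epsilon}/q),
\]
which is summable in $j$. A success is a visit to $B(y,3r)$, in the sup distance, at a time $n'$ with $\varphi_{n'}\le2N$. By the ergodic theorem, $n'\le CN$ for small $r$. This proves \eqref{eq:goal}.
\end{proof}

\section{Appendix}

\subsection{Clocks}

\begin{proof}[Proof of Lemma~\ref{lem:clock}]
Order the times by the value of $U_\ell$, with ties won by the earlier time. Then $t_\ell(n)$ is the greatest element of its window. If $t_\ell(n+1)<t_\ell(n)$, both times would lie in both windows, which is impossible.

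For the estimate we may assume $n<2^\ell$. A tie among the values of $U_\ell$ on $[0,n+2^\ell)$ has probability at most $2\cdot2^{-\ell}$. Given that there is no tie, the position of the maximum is uniform. It lies outside $[n,2^\ell)$ with probability at most $2n2^{-\ell}$. If it lies inside, then $t_\ell(n)=t_\ell(0)$.
\end{proof}

\subsection{Existence of long links}

\begin{proof}[Proof of Lemma~\ref{lem:links}]
If $u_q=0v0$, then $q\ge(K-1)^{|v|-1}$. Since $K\le(K-1)^2$, we get $\delta_q\ge K^{-3}q^{-2}$ and $|u_q|=O(\log q)$.

For rational $t>0$, count the occurrences of $u_q$ that start in $[1,tq^4]$. The mean of this count is asymptotic to $t\delta_qq^4\ge cq^2$. Its variance is at most three times its mean, because two occurrences overlap in at most one letter. By Chebyshev's inequality and Borel--Cantelli, the count is almost surely asymptotic to $t\delta_qq^4$.

So the first link of type $q$ in $[1,\infty)$ starts at $o(q^4)$ and ends at $(1+o(1))q^4$. Take these links for all $q$ with $(1-\frac23\epsilon)M\le q^4\le(1-\frac13\epsilon)M$.
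\end{proof}

\end{document}
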